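\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\SLZ{\mathrm{SL}_2(\Z)}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}
\newcommand\MAT[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}
\newcommand\sMAT[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\IM}{Im}
\allowdisplaybreaks

\begin{document}

\title[Newman's conjecture for the rank and crank]{Newman's conjecture for the rank\\ and the crank of partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1960 Newman conjectured that the partition function takes every value
modulo every integer infinitely often. Choi has recently proved this for
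moduli prime to $6$. We prove an analogue for Dyson's rank and the
Andrews--Garvan crank. For all $r$ and $t$, the number of partitions of $n$
with rank (or crank) congruent to $r$ modulo $t$ takes every value modulo $m$
infinitely often, provided that $m$ has no prime factor less than $13$. This
holds even on Ramanujan's progressions $24n\equiv1\pmod{m^\alpha}$, where the
primes $5$, $7$ and $11$ are true exceptions. For partitions with even or odd
rank or crank we obtain every modulus prime to $6$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $p(n)$ for the number of partitions of $n$. Ramanujan's three
congruences can be stated together as
\begin{equation}\label{eq:ram}
p(n)\equiv0\pmod{\ell},\qquad\text{if $24n\equiv1\pmod{\ell}$ and $\ell=5$, $7$ or $11$.}
\end{equation}
The first two are explained by Dyson's \textit{rank} \cite{Dy,ASD}, and all
three by the \textit{crank} of Andrews and Garvan \cite{AG}. We write
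$N(r,t,n)$ (resp.\ $M(r,t,n)$) for the number of partitions of $n$ whose rank
(resp.\ crank) is congruent to $r$ modulo $t$.

These functions have congruences of their own. Mahlburg \cite{Ma} found
progressions on which crank counts vanish modulo a power of a prime
$\ell\ge5$, with $t$ a power of $\ell$. Bringmann and Ono \cite{BrO} did the
same for the rank, with $t$ odd and prime to $\ell$. For $t=2$, Choi, Kang and
Lovejoy \cite{CKL} and Chen, Chen and Garvan \cite{CCG} proved congruences
modulo powers of $5$ for the crank and rank parity functions, on the
progressions $24n\equiv1\pmod{5^\alpha}$.

It is natural to ask which residues these functions take for a general
modulus. Newman \cite{Ne} conjectured that $p(n)$ lies in every residue class
modulo every $m$ infinitely often. Following work of Ono \cite{On} and of
Bruinier and Ono \cite{BuO}, this was proved by Ahlgren and Boylan
\cite{AB1,AB2} for powers of primes $\ell\ge5$. D.~Choi has now extended it to
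composite moduli.

\begin{theorem}[{Choi \cite[Theorem 1.2]{Ch}}]\label{thm:choi}
If $(m,6)=1$, then for every integer $b$
$$
\#\{n\le X\,:\,p(n)\equiv b\pmod m\}\gg\frac{\sqrt X}{\log X}.
$$
\end{theorem}

We extend this to the individual rank and crank classes. Our main result is

\begin{theorem}\label{thm:main}
Let $t\ge1$ and $r$ be integers, and let $S(n)$ be either $N(r,t,n)$ or
$M(r,t,n)$. Suppose that $m$ has no prime factor less than $13$. Then for all
$\alpha\ge0$ and every integer $b$ we have, as $X\to\infty$,
\begin{equation}\label{eq:main}
\#\{n\le X\,:\,24n\equiv1\ (\mathrm{mod}\ m^\alpha),\ \
S(n)\equiv b\ (\mathrm{mod}\ m)\}\gg_{t,m,\alpha}\frac{\sqrt X}{\log X}.
\end{equation}
\end{theorem}

There is no condition on $t$, which may be even and may share factors with
$m$. In particular, no rank or crank class has a congruence of the shape
\eqref{eq:ram} for a prime $\ell\ge13$, however deep the progression. By
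\eqref{eq:ram} the theorem is false for $m=5$, $7$ and $11$ when $t=\alpha=1$.
If we drop the progression, we can include these three primes for small $t$.

\begin{theorem}\label{thm:small}
Let $S(n)$ be $N(r,t,n)$ with $t\le34$, or $M(r,t,n)$ with $t\le10$. Then
\eqref{eq:main} holds with $\alpha=0$ for every $m$ prime to $6$ and every $b$.
\end{theorem}

Choi's proof uses special features of the newforms of level $6$. The rank and
crank generating functions have unbounded level, and for the rank they are only
mock modular. Our idea is to avoid any study of their Hecke eigenvalues. The
function $tS(n)$ is the sum of $p(n)$, which has weight $-\frac12$, and a
remainder of weight $\frac12$. The Hecke recurrence at a prime $Q$ is periodic
modulo $m$, and one step before it returns to its start it acts by a scalar
which detects the weight. This multiplies $p(n)$ by $\pm Q$ and the remainder
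by $\pm1$. For suitable $n$, $Q$ and $e$ we obtain
\begin{equation}\label{eq:key}
S(n')\equiv\pm\left(S(n)+\frac{Q-1}{t}\,p(n)\right)\pmod m,
\qquad 24n'-1=Q^{2e}(24n-1).
\end{equation}
See Lemma \ref{lem:fund}. As a result we only need a nonvanishing theorem for
$p(n)$ itself.

Section \ref{sec:mod} contains the facts about modular forms of half-integral
weight that we use. In Section \ref{sec:p} we prove the nonvanishing theorem by
extending the method of \cite{Ch}. In Section \ref{sec:rank} we prove
\eqref{eq:key} and Theorem \ref{thm:main}. In Section \ref{sec:further} we
prove Theorem \ref{thm:small} and describe what remains open.

\subsection*{Some Remarks and Notation}
The letters $\ell$ and $Q$ denote primes, and $\nu_\ell$ is the $\ell$-adic
order. We put $q=e^{2\pi i\tau}$ and
$$
J_1=\prod_{n\ge1}(1-q^n),\qquad \eta(\tau)=q^{1/24}J_1,\qquad
\theta(\tau)=\sum_{n\in\Z}q^{n^2}.
$$
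We write $E_k$ for the Eisenstein series of level $1$ and weight $k$ with
constant term $1$, and $[q^n]G$ for the coefficient of $q^n$ in $G$. We let
$$
\chi(d)=\leg{d}{23},\qquad \varepsilon(d)=\leg{12}{d},\qquad
P(h)=p\left(\frac{23h^2+1}{24}\right),
$$
where $P(h)=0$ if $(h,6)>1$. A sequence of integers $(x_k)_{k\ge0}$ is
\textit{linear modulo $m$} if $x_k\equiv x_0+k(x_1-x_0)\pmod m$ for all $k$.

Let $G_\Q$ be the absolute Galois group of $\Q$. A \textit{$2$-element} of
$G_\Q$ is an element of a pro-$2$ subgroup. Every element of order $2$ in a
finite quotient of $G_\Q$ lifts to a $2$-element. If $K/\Q$ is finite and
Galois and $\sigma\in G_\Q$, we say that $Q$ \textit{has Frobenius $\sigma$ in
$K$} if $Q$ is unramified in $K$ and its Frobenius class contains $\sigma|_K$.
Such primes have positive density by Chebotarev's theorem.

\section{Modular Forms of Half-Integral Weight}\label{sec:mod}

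\subsection{Background theory}
For $4\mid L_1\mid L$ let $\Gamma(L,L_1)=\Gamma_0(L)\cap\Gamma_1(L_1)$. A smooth
function $G$ on the upper half-plane has \textit{weight $\lambda+\frac12$} on
this group if
$$
G(\gamma\tau)=\left(\theta(\gamma\tau)/\theta(\tau)\right)^{2\lambda+1}G(\tau)
\qquad\text{for all $\gamma\in\Gamma(L,L_1)$.}
$$
For $\gamma=\sMAT abcd\in\SLZ$ we put
$G|\gamma=(c\tau+d)^{-\lambda-1/2}G(\gamma\tau)$, and similarly in integral
weight. This function has a Fourier expansion $\sum_\xi c_\xi(\IM\tau)\,q^\xi$
with rational $\xi$. The numbers $\xi$ which occur, as $\gamma$ varies, are the
\textit{exponents of $G$ at the cusps}. We call $G$ \textit{weakly
holomorphic} if it is holomorphic and only finitely many of these exponents are
negative.

The space of cusp forms on $\Gamma(L,L_1)$ is the sum of the spaces on
$\Gamma_0(L)$ with character $\psi$ modulo $L_1$. If $G=\sum a(n)q^n$ has
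character $\psi$ and $Q\nmid L$, then
\begin{equation}\label{eq:hecke}
[q^n]\,G|T(Q^2)=a(Q^2n)+\psi(Q)\leg{(-1)^\lambda n}{Q}Q^{\lambda-1}a(n)
+\psi(Q)^2Q^{2\lambda-1}a(n/Q^2).
\end{equation}
We use the Shimura correspondence in the following standard form.

\begin{theorem}[\cite{Sh,Ni,SS,De}]\label{thm:galois}
Let $\lambda\ge2$. A cusp form of weight $\lambda+\frac12$ on $\Gamma(L,L_1)$
with integer coefficients is a finite sum of cusp forms with algebraic
coefficients, each of which has a character $\psi$ and is an eigenform of
$T(Q^2)$ for all $Q\nmid L$. For each such eigenform and each prime $\ell$
there is a continuous representation
$\rho:G_\Q\to\mathrm{GL}_2(\mathcal O)$, where $\mathcal O$ is the ring of
integers of a finite extension of $\Q_\ell$. It is unramified at every
$Q\nmid L\ell$. The trace of $\rho(\Frob_Q)$ is the eigenvalue of $T(Q^2)$, and
its determinant is $\psi(Q)^2Q^{2\lambda-1}$.
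\end{theorem}

\subsection{Projection operators}
Let $\ell$ be an odd prime, and let $\mathcal E\subset\Z/\ell^k\Z$ be stable
under multiplication by squares of units. Given a Fourier series with
$\ell$-integral exponents, the operator $\Pi=\Pi_{\mathcal E}$ keeps the terms
whose exponents reduce into $\mathcal E$. The next two lemmas follow the method
of Treneer \cite{Tr}. We give proofs because $\ell$ may divide $L$, and because
it is important that $L_1$ does not change.

\begin{lemma}\label{lem:proj}
Suppose $G$ has weight $\lambda+\frac12$ on $\Gamma(L,L_1)$, and let
$w\ge\nu_\ell(L)+3k$. If $\gamma=\sMAT abcd\in\SLZ$ and $\ell^w\mid c$, then the
exponents of $G|\gamma$ are $\ell$-integral and
$$
(\Pi G)|\gamma=\Pi(G|\gamma).
$$
In particular $\Pi G$ has weight $\lambda+\frac12$ on $\Gamma(L\ell^w,L_1)$.
\end{lemma}

\begin{proof}
Let $L_0$ be the part of $L$ prime to $\ell$, and put $u(x)=\sMAT1x01$. The
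function $H=G(\tau)\theta(\ell^{2k}\tau)$ has integral weight $\lambda+1$ on
$\Gamma_1(L\ell^{2k})$. For $x\in L_0\ell^{-k}\Z$ we have
$$
\gamma\,u(x)\,\gamma^{-1}u(-a^2x)=
\MAT{1-acx}{a^3cx^2}{-c^2x}{1+acx+a^2c^2x^2}\in\Gamma_1(L\ell^{2k}),
$$
so that $H|\gamma u(x)=H|u(a^2x)\gamma$. Taking $x=L_0$ shows that $H|\gamma$
has period $L_0$. On functions of period $L_0$,
$$
\Pi=\sum_{x\in L_0\ell^{-k}\Z/L_0\Z}e(x)\,u(x),\qquad
e(x)=\ell^{-k}\sum_{n\in\mathcal E}e^{-2\pi inx}.
$$
Since $\ell\nmid a$ we have $e(a^2x)=e(x)$, and hence
$(\Pi H)|\gamma=\Pi(H|\gamma)$.

The transform of $\theta(\ell^{2k}\tau)$ by $\gamma$ is
$(\theta|\gamma')(\ell^{2k}\tau)$, where
$\gamma'=\sMAT{a}{\ell^{2k}b}{c/\ell^{2k}}{d}$. Its exponents lie in
$\frac14\ell^{2k}\Z$. Thus $\theta(\ell^{2k}\tau)$ and its transform are both
invariant under every $u(x)$ above, and we may cancel them.
\end{proof}

\begin{lemma}\label{lem:cusp}
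Let $\ell\ge5$ and $v\ge1$. Let $G$ be weakly holomorphic of weight
$\lambda+\frac12$ on $\Gamma(L,L_1)$, with integer coefficients. Suppose that no
$\ell$-integral exponent $\xi\le0$ of $G$ at a cusp reduces into $\mathcal E$.
Then $\Pi G$ is congruent modulo $\ell^v$ to a cusp form with integer
coefficients of weight $\lambda'+\frac12$ on some $\Gamma(L\ell^w,L_1)$, where
$$
\lambda'\ge2\qquad\text{and}\qquad\lambda'\equiv\lambda\pmod{\varphi(\ell^v)}.
$$
The hypothesis holds for $\mathcal E=\{\xi:\nu_\ell(\xi)=\beta\}$ whenever
$\beta$ is large enough.
\end{lemma}

\begin{proof}
Take $w$ even and as in Lemma \ref{lem:proj}. Then $\Pi G$ vanishes at every
cusp whose denominator is divisible by $\ell^w$. The eta-product
$E=\eta(\tau)^{\ell^w}/\eta(\ell^w\tau)$ is a holomorphic form of even weight on
$\Gamma_0(\ell^w)$. It vanishes at all the other cusps, and
$E\equiv1\pmod\ell$. We take $E^j\,\Pi G$, where $j$ is a large multiple of
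$\varphi(\ell^v)$. The last statement holds because $G$ has only finitely many
negative exponents.
\end{proof}

\subsection{Two properties of the Hecke recurrence}
In this subsection $G=\sum a(n)q^n$ is a cusp form with integer coefficients of
weight $\lambda+\frac12$ on $\Gamma(L,L_1)$, where $\lambda\ge2$. We fix a prime
$\ell\ge5$ dividing $L$ and an integer $v\ge1$.

Periodicity of the Hecke recurrence has been used before for partition
congruences, for example by Yang \cite{Ya}. We need the last term of a period.

\begin{lemma}\label{lem:back}
Let $Q\nmid L$ and $Q\equiv1\pmod{L_1}$. There is an integer $\varpi\ge1$ such
that
$$
a(Q^{2e}n)\equiv\leg nQ Q^{-\lambda}\,a(n)\pmod{\ell^v}
$$
for all $n$ prime to $Q$ and all $e\ge0$ with $e\equiv-1\pmod\varpi$.
\end{lemma}

\begin{proof}
Every character $\psi$ is trivial at $Q$. So $T=T(Q^2)$ is given by a single
formula with integer coefficients, and it preserves the lattice $\Lambda$ of
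cusp forms with integer coefficients. Fix $\epsilon=\pm1$ and define operators
on the finite group $\Lambda/\ell^v\Lambda$ by
$$
V_{-1}=\epsilon Q^{-\lambda},\qquad V_0=1,\qquad
V_{e+1}=TV_e-Q^{2\lambda-1}V_{e-1}\quad(e\ge0).
$$
Then $V_1=T-\epsilon Q^{\lambda-1}$. By \eqref{eq:hecke} and induction,
$a(Q^{2e}n)\equiv[q^n]\,G|V_e$ whenever $e\ge0$ and $\leg nQ=\epsilon$. The
recurrence can be solved for $V_{e-1}$, so the sequence $(V_e)_{e\ge-1}$ is
purely periodic. Let $\varpi$ be a common period for the two signs.
\end{proof}

The proofs of Newman's conjecture in \cite{AB2,Ch} use primes for which the
recurrence gives the factor $2e+1$. When the level is arbitrary such primes need
not exist in a given square class. The following weaker property is always
available.

\begin{lemma}\label{lem:linear}
Let $n\ge1$ and let $\sigma$ be a $2$-element of $G_\Q$. There are a finite
Galois extension $K/\Q$ and a power $e_0$ of $2$ with the following property. If
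$Q\nmid Ln$ has Frobenius $\sigma$ in $K$, then the sequence
$\bigl(a(Q^{2e_0k}n)\bigr)_{k\ge0}$ is linear modulo $\ell^v$. If $\sigma=1$,
then also $a(Q^2n)\equiv a(n)\pmod{\ell^v}$.
\end{lemma}

\begin{proof}
Write $G=\sum_iG_i$ as in Theorem \ref{thm:galois}, with coefficients $a_i(n)$,
characters $\psi_i$ and representations $\rho_i$. Let $\kappa_i$ be the
continuous $\ell$-adic character of $G_\Q$ whose value at $\Frob_Q$ is
$\psi_i(Q)\leg{(-1)^\lambda n}{Q}Q^{\lambda-1}$. By \eqref{eq:hecke},
\begin{equation}\label{eq:euler}
\sum_{e\ge0}a(Q^{2e}n)Y^e=\sum_ia_i(n)\,
\frac{1-\kappa_i(\Frob_Q)Y}{\det\left(1-\rho_i(\Frob_Q)Y\right)}.
\end{equation}
The coefficients of each fraction are polynomials over $\Z$ in $\kappa_i$,
$\operatorname{tr}\rho_i$ and $\det\rho_i$. Hence, if $K$ is large enough,
replacing $\Frob_Q$ by $\sigma$ does not change \eqref{eq:euler} modulo $\ell^v$.

The group $\mathrm{GL}_2(\mathcal O)$ has an open normal pro-$\ell$ subgroup. So
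there is a power $e_0$ of $2$ with $\rho_i(\sigma)^{e_0}=1$ for all $i$. Let $x$
and $y$ be the eigenvalues of $\rho_i(\sigma)$. If $e_0\mid e$, the coefficient
of $Y^e$ in $(1-\kappa_i(\sigma)Y)/((1-xY)(1-yY))$ is
$$
\begin{cases}
1,&x\ne y,\\
1+e\,(1-\kappa_i(\sigma)/x),&x=y.
\end{cases}
$$
In both cases this is a linear function of $e$. If $\sigma=1$ the fraction is
$1/(1-Y)$, which gives the last statement.
\end{proof}

\section{The partition function on the square class of $23$}\label{sec:p}

This section follows the method of Choi \cite[Sections 3 and 4]{Ch}. For primes
$\ell$ which are inert in $\Q(\sqrt{-23})$ he is able to work with $P(h)$ for
$h$ prime to $\ell$. To apply Lemma \ref{lem:cusp} we need $h$ to be divisible by
a high power of $\ell$, for these primes as well. We therefore give the proofs.
Throughout this section $\ell\ge13$.

\subsection{A Shimura lift}
Let $S_k(\nu^s)$ be the space of cusp forms of weight $k$ on $\SLZ$ whose
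multiplier is the $s$th power of the eta multiplier $\nu$. We quote three
results, which are collected in \cite[Sections 2.1, 2.2 and 3.2]{Ch}.

\begin{theorem}[\cite{AAT,AAD,LS,Ch}]\label{thm:quoted}
\hfill
\begin{enumerate}
\item[(i)] There is a form $f_\ell\in S_{(\ell-2)/2}(\nu^{-\ell})$ with integer
coefficients such that
$f_\ell\equiv\sum_n p\left(\frac{\ell n+1}{24}\right)q^{n/24}\pmod\ell$.
\item[(ii)] Let $f=\sum b(n)q^{n/24}\in S_{\lambda+1/2}(\nu^s)$, where
$\lambda\ge2$ and $(s,6)=1$. For squarefree $\delta\ge1$,
$$
\Sh_\delta(f)=\sum_{n\ge1}\sum_{dh=n}\leg d\delta d^{\lambda-1}
\varepsilon(h)\,b(\delta h^2)\,q^n\in S_{2\lambda}^{\mathrm{new}}(\Gamma_0(6)).
$$
If $f$ is a Hecke eigenform and $\Sh_\delta(f)\ne0$, then $\Sh_\delta(f)$ is a
Hecke eigenform.
\item[(iii)] The function
$$
F(\tau)=\frac1{4\pi^2}\sum_{\substack{a>0,\ 6\mid a\\ b^2-4ac=-23}}
\frac{\varepsilon(b)}{(a\tau^2+b\tau+c)^2}
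$$
is a meromorphic form of weight $4$ on $\Gamma_0(6)$ which vanishes at the four
cusps. It has at most $12$ poles on $X_0(6)$. They are double poles at CM points
of discriminant $-23$. Moreover
$$
[q^n]F=n\sum_{dh=n}\chi(d)\,h^2\varepsilon(h)P(h).
$$
\end{enumerate}
\end{theorem}

For $j\ge0$ define
\begin{equation}\label{eq:gj}
g_j=\sum_{n\ge1}\ \sum_{dh=n,\ \ell\nmid d}\chi(d)\,d^{-2}\varepsilon(h)
P(\ell^jh)\,q^n\in\F_\ell[[q]].
\end{equation}
Since $\chi(2)=\chi(3)=1$, we have
\begin{equation}\label{eq:U}
g_j|U_2=\tfrac14g_j,\qquad g_j|U_3=\tfrac19g_j,\qquad
g_j|U_\ell=\varepsilon(\ell)g_{j+1}.
\end{equation}
Let $\mathcal S_\ell$ be the reduction modulo $\ell$ of the lattice of forms in
$S_{\ell-3}^{\mathrm{new}}(\Gamma_0(6))$ with integer coefficients. By Euler's
criterion, $\Sh_{23\ell}(f_\ell)$ reduces to $g_1$ if $\ell\ne23$, and
$\Sh_1(f_{23})$ reduces to $g_0$ if $\ell=23$. As $U_\ell=T_\ell$ on
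$\mathcal S_\ell$, it follows that $g_j\in\mathcal S_\ell$ for all $j\ge1$.

For $(h,6\ell)=1$ and $j\ge1$, M\"obius inversion of \eqref{eq:gj} gives
\begin{equation}\label{eq:W}
\varepsilon(h)P(\ell^jh)\equiv[q^1]\,g_j|W_h\pmod\ell,\qquad
W_h=\prod_{Q^e\|h}\left(T_{Q^e}-\chi(Q)Q^{-2}\,T_{Q^{e-1}}\right).
\end{equation}
Here the Hecke operators on $\mathcal S_\ell$ satisfy
\begin{equation}\label{eq:Trec}
T_{Q^{e+1}}=T_QT_{Q^e}-Q^{-3}\,T_{Q^{e-1}},\qquad T_{Q^{-1}}=0,\quad T_1=1.
\end{equation}

\subsection{Nonvanishing at one prime}
We write $\Theta=q\,\frac{d}{dq}$. For the filtration $w(g)$ of a modular form
modulo $\ell$ see \cite[Section 4]{Gr}. It is congruent to the weight modulo
$\ell-1$. Also $w(\Theta g)\le w(g)+\ell+1$, with equality if and only if
$\ell\nmid w(g)$.

\begin{lemma}\label{lem:inj}
Suppose $g\in\mathcal S_\ell$ is nonzero, $g|U_2=\frac14g$ and $g|U_3=\frac19g$.
Then $g|U_\ell\ne0$.
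\end{lemma}

\begin{proof}
Suppose $g|U_\ell=0$, so that $\Theta^{\ell-1}g=g$. We have $w(g)=\ell-3$ and
$w(\Theta^3g)=4\ell$. Hence
$$
w(\Theta^4g)=5\ell+1-s(\ell-1)\equiv1+s\pmod\ell,\qquad 1\le s\le5.
$$
If $s\le4$, the filtration rises by $\ell+1$ at each of the remaining $\ell-5$
steps and cannot return to $\ell-3$. So $s=5$, and $g'=\Theta^4g$ is a nonzero
cusp form of weight $6$ with $g'|U_2=4g'$ and $g'|U_3=9g'$.

The space $S_6(\Gamma_0(6))$ has the basis $\phi(\tau)$, $\phi(2\tau)$,
$\phi'(\tau)$, where
$$
\phi=\eta(\tau)^6\eta(3\tau)^6=q-6q^2+9q^3+4q^4+\cdots,\qquad
\phi'=q+4q^2-9q^3+\cdots
$$
are the newforms of levels $3$ and $6$. This remains a basis modulo $\ell$. The
condition on $U_3$ forces $g'=x\phi(\tau)+y\phi(2\tau)$. The coefficients of $q$
and $q^2$ in $g'|U_2=4g'$ give $y=10x$ and $4x-6y=16x$. Thus $72x=0$ and $g'=0$,
which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:nonzero}
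For every $j\ge1$ there is an $n$ prime to $6\ell$ with $[q^n]g_j\ne0$.
\end{lemma}

\begin{proof}
If $g_j\ne0$, then $\Theta g_j\ne0$ because $w(g_j)=\ell-3$, and the result
follows from \eqref{eq:U}. For $\ell=23$ we have $[q^1]g_0=P(1)=1$. So by Lemma
\ref{lem:inj} it is enough to show that $g_1\ne0$ when $\ell\ne23$.

Let $H=\ell^{-3}\left(F|T_\ell-\chi(\ell)\ell F\right)$. By Theorem
\ref{thm:quoted}(iii),
$$
[q^{\ell n}]F-\chi(\ell)\ell\,[q^n]F
=\ell^3\varepsilon(\ell)\,n\sum_{dh=n,\ \ell\nmid d}\chi(d)h^2\varepsilon(h)P(\ell h).
$$
Hence $H$ has integer coefficients and
\begin{equation}\label{eq:H}
H\equiv F^\ell+\varepsilon(\ell)\,\Theta^3g_1\pmod\ell.
\end{equation}

We work on the smooth model of $X_0(6)$ over $\Z_{(\ell)}$. Neither fibre has
elliptic points. So forms of weight $4$ are sections of a line bundle of degree
$4$, and there are $\ell-1$ supersingular points. Since $F$ and $H$ have integer
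coefficients, they have no pole along the special fibre. Their reductions
$\bar F$ and $\bar H$ can therefore have poles only at reductions of poles.

Let $Z$ be the set of reductions of the poles of $F$. It has at most $12$
points and contains no cusp. It is stable under Frobenius, because $F$ is
defined over $\Q$. By the Eichler--Shimura congruence relation, the poles of $H$
also reduce into $Z$. The form $\bar F$ is nonzero and has at most $24$ poles,
counted with multiplicity. So it has at most $28$ zeros, and four of these are
cusps.

Suppose that $g_1=0$, and let $A$ be the Hasse invariant. Then \eqref{eq:H}
gives $A^4\bar H=\bar F^\ell$, so $\bar F$ vanishes at every supersingular point
outside $Z$. Therefore
$$
\ell-1\le24+12.
$$
If $\ell$ splits in $\Q(\sqrt{-23})$, then the points of $Z$ are ordinary and
$\ell-1\le24$. Since $29$ and $31$ split, only $\ell=13$, $17$, $19$ and $37$
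remain.

Let $\ell=37$. This prime is inert, so the points of $Z$ are supersingular. The
involution $\sMAT3{-2}6{-3}$ permutes the quadratic forms in the definition of
$F$ and sends $b$ to $-4a-7b-12c\equiv5b\pmod{12}$. So it sends $F$ to $-F$. Its
automorphy factor $9(6\tau-3)^{-4}$ is $1$ at the fixed point
$\tau_0=(3+\sqrt{-3})/6$, and hence $F(\tau_0)=0$. The point $\tau_0$ has
$j$-invariant $0$, which is ordinary modulo $37$. Thus $\bar F$ has at most $23$
supersingular zeros, and we obtain the contradiction $36\le23+12$.

For the three remaining primes, $[q^1]g_1=P(\ell)$ is nonzero because
$$
p(162)\equiv10\ (\mathrm{mod}\ 13),\qquad p(277)\equiv15\ (\mathrm{mod}\ 17),
\qquad p(346)\equiv11\ (\mathrm{mod}\ 19).
$$
These values can be read from $f_{13}\equiv11\eta^{11}$,
$f_{17}\equiv7\eta^7E_4$ and $f_{19}\equiv5\eta^5E_6$.
\end{proof}

\subsection{Several primes at once}
Consider the $\ell$-adic representations of the newforms of weight $\ell-3$ and
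level $6$. Let $K_\ell$ be generated by the $\ell$th roots of unity and the field
which these representations cut out modulo a high power of $\ell$. We take this
power so large that the action of $T_Q$ on $\mathcal S_\ell$ depends only on the
Frobenius class of $Q$ in $K_\ell$, and is multiplication by $2$ when the class
is trivial. By \eqref{eq:Trec},
\begin{equation}\label{eq:split}
W_{Q^e}=e+1-\chi(Q)e\quad\text{on $\mathcal S_\ell$, if $Q$ splits completely in $K_\ell$.}
\end{equation}
The field $K_\ell$ is unramified outside $6\ell$. Inertia at $2$ and $3$ acts
unipotently in these representations \cite{Ca}, so the inertia groups of
$K_\ell$ at $2$ and $3$ are $\ell$-groups.

\begin{theorem}\label{thm:unit}
Suppose that $m$ has no prime factor less than $13$, and let $R$ be the product
of the primes dividing $m$. For arbitrarily large $B$ there is an integer $h'$
prime to $30m$ such that $P(R^Bh')$ is prime to $m$.
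\end{theorem}

\begin{proof}
The recurrence \eqref{eq:Trec} is purely periodic. So there are arbitrarily large
$B$ such that $W_{\ell'^B}=1$ on $\mathcal S_\ell$ for all distinct primes $\ell$
and $\ell'$ dividing $m$. Fix such a $B$.

Let $\ell\mid m$ with $\ell\ne23$. Let $K'_\ell$ be the compositum of
$\Q(\sqrt{-23})$ and the fields $K_{\ell'}$ for the other primes $\ell'\mid m$.
This field is unramified at $\ell$, and its inertia groups at $2$ and $3$ have
order prime to $\ell$. Hence $K_\ell\cap K_\ell'$ is unramified at every prime,
and it equals $\Q$ by Minkowski's theorem.

Take $n$ as in Lemma \ref{lem:nonzero} with $j=B$. By Chebotarev's theorem we can
replace the primes dividing $n$ by distinct large primes which have the same
Frobenius classes in $K_\ell$ and split completely in $K_\ell'$. This changes
neither $T_n$ nor $[q^n]g_B$. By \eqref{eq:gj} the new $n$ has a divisor $h_\ell$
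with $\ell\nmid P(\ell^Bh_\ell)$. We may arrange that the $h_\ell$ are prime to
one another and to $30m$.

Now let $\ell=23$. The space $S_{21/2}(\nu^{-23})$ is spanned by $\eta E_{10}$,
so we may take $f_{23}=\eta E_{10}$, and this is a Hecke eigenform. Thus $g_0$ is
the reduction of a newform with integer coefficients. By \eqref{eq:U} and Lemma
\ref{lem:inj}, $g_B$ is a nonzero multiple of $g_0$. So $23\nmid P(23^B)$, and we
put $h_{23}=1$.

Let $h'=\prod_{\ell\mid m}h_\ell$. By \eqref{eq:split}, $W_{h_{\ell'}}=1$ on
$\mathcal S_\ell$ for $\ell'\ne\ell$. Then \eqref{eq:W} gives
$$
P(R^Bh')\equiv\pm P(\ell^Bh_\ell)\not\equiv0\pmod\ell
$$
for every $\ell\mid m$.
\end{proof}

\begin{lemma}\label{lem:sigma}
There is a $2$-element $\sigma_\ell\in G_\Q$ with the following property. Let
$(h,6)=1$ and $\ell\mid h$. If $Q\nmid6h$ has Frobenius $\sigma_\ell$ in
$K_\ell(\sqrt{-23})$, then
$$
P(hQ^e)\equiv(2e+1)P(h)\pmod\ell\qquad\text{for all even $e\ge0$.}
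$$
\end{lemma}

\begin{proof}
If $\ell\ne23$, then $23$ is unramified in $K_\ell$. We choose $\sigma_\ell$
trivial on $K_\ell$ and nontrivial on $\sqrt{-23}$, and apply \eqref{eq:W} and
\eqref{eq:split}.

Let $\ell=23$. Every $g_j$ is a multiple of the eigenform $g_0$. Let $\bar\rho$
be its representation over $\F_{23}$. Since $P(7)=p(47)=124754$, we find from
\eqref{eq:gj} that $[q^7]g_0=13$. Also $7^{-3}=11$ in $\F_{23}$. So
$\bar\rho(\Frob_7)$ has characteristic polynomial $Y^2-13Y+11$. Both its
discriminant $10$ and its constant term $11$ are nonsquares. Hence
$\bar\rho(\Frob_7)$ is an element of even order in a field of $23^2$ elements,
and one of its powers is $-1$.

Choose $\sigma_{23}$ with $\bar\rho(\sigma_{23})=-1$. For the corresponding
primes we have $Q^{-3}\equiv1$, so that $Q\equiv1\pmod{23}$, and
$g_0|T_Q=-2g_0$. By \eqref{eq:Trec}, $W_{Q^e}$ acts on $g_0$ as $(-1)^e(2e+1)$.
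\end{proof}

\section{The rank and crank modulo $m$}\label{sec:rank}

\subsection{A Generating Function}
Let $S(n)$ be $N(r,t,n)$ or $M(r,t,n)$, and put
$$
D(n)=tS(n)-p(n).
$$
The two-variable generating functions of the rank and the crank are
\cite{ASD,AG,Ga}
$$
\mathcal N(z;q)=\frac{1-z}{J_1}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-zq^n},\qquad
\mathcal M(z;q)=\frac{1-z}{J_1}\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}}{1-zq^n}.
$$
As usual the crank counts for $n=1$ are defined by the second series. For
$k=1,3$ and $z=e^{2\pi iu}$, the Appell function of level $k$ is
$$
A_k(u;\tau)=z^{k/2}\sum_{n\in\Z}\frac{(-1)^nq^{kn(n+1)/2}}{1-zq^n}.
$$
By the pentagonal number theorem,
\begin{equation}\label{eq:appell}
\mathcal N=1-z+(z^{-1/2}-z^{1/2})\frac{A_3}{J_1},\qquad
\mathcal M=(z^{-1/2}-z^{1/2})\frac{A_1}{J_1}.
\end{equation}
Zwegers's completions of these functions are $\widehat A_1=A_1$ and
\begin{equation}\label{eq:completion}
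\widehat A_3(u;\tau)=A_3(u;\tau)+\frac{\eta(\tau)}2\sum_{j=1}^2
q^{-j^2/6}z^j\,\mathcal R(3u-j\tau;3\tau).
\end{equation}
Here $\mathcal R(u;\tau)=\sum_{s\in\frac12+\Z}c_s\,q^{-s^2/2}e^{-2\pi isu}$ is his
nonholomorphic series. We only need to know that $c_s$ depends on $\IM u$ and
$\IM\tau$ alone.

\begin{theorem}[Zwegers \cite{Zw}]\label{thm:zw}
For $k=1,3$, for integers $n$ and $n'$, and for $\gamma=\sMAT abcd\in\SLZ$,
\begin{align*}
\widehat A_k(u+n\tau+n';\tau)&=(-1)^{k(n+n')}z^{kn}q^{kn^2/2}\,\widehat A_k(u;\tau),\\
\widehat A_k\left(\frac u{c\tau+d};\gamma\tau\right)
&=(c\tau+d)\,e^{-\pi ikcu^2/(c\tau+d)}\,\widehat A_k(u;\tau).
\end{align*}
\end{theorem}

As in \cite{BrO}, we remove the nonholomorphic part by a quadratic condition.

\begin{theorem}\label{thm:gen}
The series
$$
G_p=\sum_{n\equiv1,2\ (\mathrm{mod}\ 5)}p(n)\,q^{24n-1},\qquad
G_D=\sum_{n\equiv1,2\ (\mathrm{mod}\ 5)}D(n)\,q^{24n-1}
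$$
are weakly holomorphic of weights $-\frac12$ and $\frac12$, respectively, on
$\Gamma(576\,t^25^w,24t)$ for some $w$.
\end{theorem}

\begin{proof}
Let $u\in\frac1t\Z$ with $u\notin\Z$. Theorem \ref{thm:zw} gives
\begin{equation}\label{eq:cusps}
\widehat A_k(u;\gamma\tau)=(c\tau+d)\,e^{-\pi ikcu^2(c\tau+d)}\,
\widehat A_k(cu\tau+du;\tau).
\end{equation}
If $2t^2\mid c$ and $d\equiv1\pmod{2t}$, then $cu$, $cu^2$ and $(d-1)u$ are even
integers, and the right side is $(c\tau+d)\widehat A_k(u;\tau)$. The function
$\eta(24\tau)$ has weight $\frac12$ on $\Gamma(576,12)$. So $1/\eta(24\tau)$ and
$\widehat A_k(u;24\tau)/\eta(24\tau)$ have weights $-\frac12$ and $\frac12$ on
$\Gamma(576t^2,24t)$. By \eqref{eq:cusps} they grow at most exponentially at the
cusps.

Apply the projection $\Pi$ onto exponents congruent to $\pm2$ modulo $5$. By
\eqref{eq:completion}, the exponents of
$(\widehat A_3-A_3)(u;24\tau)/\eta(24\tau)$ are the numbers $-(6s-2j)^2$, so
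$\Pi$ removes this term. It also removes the term $(1-z)q^{-1}$ coming from
\eqref{eq:appell}. Since $\Pi$ is a finite combination of translations, the
projected functions are weakly holomorphic, and Lemma \ref{lem:proj} gives their
level.

Finally, $24n-1\equiv\pm2\pmod5$ if and only if $n\equiv1,2\pmod5$. Also
$\sum D(n)q^n$ is the sum of $z^{-r}\mathcal N(z;q)$, or of
$z^{-r}\mathcal M(z;q)$, over the $t$th roots of unity $z\ne1$.
\end{proof}

\subsection{A Fundamental Lemma}
For $\ell\ge5$, call a set $\mathcal E\subset\Z/\ell^k\Z$ \textit{regular} if it
is stable under multiplication by squares of units and satisfies the hypothesis
of Lemma \ref{lem:cusp} for both $G_p$ and $G_D$. The set
$\{\xi:\nu_\ell(\xi)=\beta\}$ is regular for all large $\beta$.

\begin{lemma}[A Fundamental Lemma]\label{lem:fund}
Let $\mathcal E$ be regular and $v\ge1$. Let $Q\ne\ell$ be a prime with
$Q\equiv1\pmod{24t}$. There is an integer $\varpi\ge1$ with the following
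property. Suppose that $n\equiv1,2\pmod5$, that $24n-1$ is prime to $Q$ and
reduces into $\mathcal E$, and that
$$
24n'-1=Q^{2e}(24n-1),\qquad e\ge0,\quad e\equiv-1\pmod\varpi.
$$
Then, with $\epsilon=\leg{24n-1}{Q}$,
\begin{align}
p(n')&\equiv\epsilon\,Q\,p(n)\pmod{\ell^v},\label{eq:f1}\\
S(n')&\equiv\epsilon\left(S(n)+\frac{Q-1}t\,p(n)\right)\pmod{\ell^v}.\label{eq:f2}
\end{align}
\end{lemma}

\begin{proof}
Put $v'=v+\nu_\ell(t)$. By Theorem \ref{thm:gen} and Lemma \ref{lem:cusp},
$\Pi_{\mathcal E}G_p$ and $\Pi_{\mathcal E}G_D$ are congruent modulo $\ell^{v'}$
to cusp forms with $L_1=24t$ and level prime to $Q$. Their weights
$\lambda'+\frac12$ satisfy $\lambda'\equiv-1$ and $\lambda'\equiv0$ modulo
$\varphi(\ell^{v'})$, respectively. Lemma \ref{lem:back} gives
\begin{equation}\label{eq:f3}
p(n')\equiv\epsilon\,Q\,p(n),\qquad D(n')\equiv\epsilon\,D(n)\pmod{\ell^{v'}}.
\end{equation}
We add these two congruences and divide by $t$.
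\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof}
Choose $B$ as in Theorem \ref{thm:unit}. We take it so large that
$m^\alpha\mid R^{2B}$ and that
$$
\mathcal E_\ell=\{\xi\,:\,\nu_\ell(\xi)=\nu_\ell(23R^{2B})\}
$$
is regular for every $\ell\mid m$. Call $h$ \textit{admissible} if $h=R^Bh'$ with
$(h',30m)=1$, and write
$$
S[h]=S\left(\frac{23h^2+1}{24}\right).
$$
If $h$ is admissible, then $23h^2$ is congruent to $\pm2$ modulo $5$, is
divisible by $m^\alpha$, and reduces into every $\mathcal E_\ell$.

For each $\ell\mid m$ we fix cusp forms which are congruent to
$\Pi_{\mathcal E_\ell}G_p$ and $\Pi_{\mathcal E_\ell}G_D$ modulo
$\ell^{\nu_\ell(tm)}$. We shall apply Lemma \ref{lem:linear} to all of these at
once, by taking the compositum of the fields $K$ and the largest $e_0$. We may
assume that $e_0$ is even.

\begin{lemma}\label{lem:step}
Let $\ell^v\|m$ with $v\ge1$, and put $m'=m/\ell^v$. Suppose that $h$ is
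admissible and $\ell\nmid P(h)$. Then there is an admissible $h^*$ such that
$$
S[h^*]\equiv b\pmod{\ell^v},\qquad
S[h^*]\equiv S[h]\quad\text{and}\quad P(h^*)\equiv P(h)\pmod{m'}.
$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:linear} with $n=23h^2$ and with the element $\sigma_\ell$ of
Lemma \ref{lem:sigma}. Choose a prime $Q\nmid30tmh$ with Frobenius $\sigma_\ell$
in $KK_\ell(\sqrt{-23})$, and put
$$
h_k=hQ^{e_0k}\qquad(k\ge0).
$$
Since $tS=p+D$, both $P(h_k)$ and $S[h_k]$ are linear modulo $m$. By Lemma
\ref{lem:sigma},
\begin{equation}\label{eq:slope}
P(h_1)-P(h_0)\equiv2e_0P(h)\not\equiv0\pmod\ell.
\end{equation}

By Dirichlet's theorem there is a prime $Q'=1+tx$, not dividing $690\,mhQ$, such
that
\begin{enumerate}
\item[(a)] $24m'\mid x$, and $23\mid x$ if $\ell\ne23$;
\item[(b)] $x\equiv1\pmod\ell$ if $\ell\mid t$, and $tx\equiv3\pmod\ell$ if
$\ell\nmid t$.
\end{enumerate}
Then $\ell\nmid x$. Also $Q'\equiv1$ or $4\pmod{23}$, so that
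$$
\leg{23h_k^2}{Q'}=\leg{Q'}{23}=1.
$$
Apply Lemma \ref{lem:fund} with the prime $Q'$ at each prime dividing $m$. We
obtain an exponent $e$, independent of $k$, such that the admissible integers
$h_k'=h_kQ'^{\,e}$ satisfy
\begin{equation}\label{eq:second}
P(h_k')\equiv Q'P(h_k),\qquad S[h_k']\equiv S[h_k]+xP(h_k)\pmod m.
\end{equation}

Thus $S[h_k]$ and $S[h'_k]$ are both linear modulo $m$. By \eqref{eq:slope} and
\eqref{eq:second} their common differences are incongruent modulo $\ell$. So at
least one of the two sequences has common difference prime to $\ell$. That
sequence is congruent to $b$ modulo $\ell^v$ at some $k$ divisible by $m'$. Let
$h^*$ be the corresponding integer $h_k$ or $h_k'$. The congruences modulo $m'$
follow from linearity and \eqref{eq:second}, because $m'$ divides both $k$ and
$x$.
\end{proof}

By Theorem \ref{thm:unit} there is an admissible $h$ with $P(h)$ prime to $m$. We
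apply Lemma \ref{lem:step} to the primes dividing $m$ in turn. Each step leaves
$S[h]$ and $P(h)$ unchanged modulo the other prime powers in $m$. So the next
step is possible and the earlier ones are not disturbed. We end with an
admissible $h$ such that $S[h]\equiv b\pmod m$.

Now apply Lemma \ref{lem:linear} with $n=23h^2$ and $\sigma=1$. It gives a set of
primes $Q$ of positive density for which $hQ$ is admissible and
$S[hQ]\equiv b\pmod m$. Those with $Q\le\sqrt X/h$ give $\gg\sqrt X/\log X$
distinct integers $(23h^2Q^2+1)/24\le X$. This proves \eqref{eq:main}. \qed

\section{Further results}\label{sec:further}

\subsection{The primes $5$, $7$ and $11$}
For these primes \eqref{eq:ram} prevents us from taking $\ell\mid h$. All three
are inert in $\Q(\sqrt{-23})$. So for $h$ prime to $\ell$ the number $23h^2$
reduces into
$$
\mathcal E_\ell=\left\{\xi\,:\,\leg{-\xi}{\ell}=-1\right\}.
$$

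\begin{lemma}\label{lem:poles}
Under the hypotheses of Theorem \ref{thm:small} this set is regular.
\end{lemma}

\begin{proof}
We show that every exponent $\xi\le0$ of $G_p$ or $G_D$ at a cusp is the negative
of a rational square. Substituting a rational matrix of determinant $\delta>0$
multiplies the exponents at the cusps by $\delta$ times rational squares. So it
is enough to show that the exponents $\xi\le0$ of $1/\eta(\tau)$ and of
$\widehat A_k(u;\tau)/\eta(\tau)$ are $-\frac1{24}$ times rational squares. This
is clear for $1/\eta$.

By \eqref{eq:cusps} and Theorem \ref{thm:zw}, the expansion of
$\widehat A_k(u;\tau)/\eta(\tau)$ at any cusp is a constant multiple of
$$
q^{-k\kappa^2/2}\,\widehat A_k(\kappa\tau+\mu;\tau)/\eta(\tau),\qquad
\kappa,\mu\in\tfrac1t\Z,\quad0\le\kappa<1.
$$
The correction term in \eqref{eq:completion} contributes the exponents
$-\frac1{24}(6s+6\kappa-2j)^2$. If $\kappa=0$, the only exponent $\xi\le0$ coming
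from $A_k$ is $-\frac1{24}$. If $\kappa>0$, every exponent coming from $A_k$ is
at least
$$
\frac k2\,\kappa(1-\kappa)-\frac1{24}\ge\frac{k(t-1)}{2t^2}-\frac1{24}.
$$
This is positive for $k=3$ and $2\le t\le34$, and for $k=1$ and $2\le t\le10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $\ell$ be $5$, $7$ or $11$. Since $\ell$ is inert, \cite[Proposition 2.1]{Ch}
shows that the series $g_0$ of \eqref{eq:gj} is the reduction of a form with
integer coefficients in $S^{\mathrm{new}}_{2\lambda}(\Gamma_0(6))$, for some
$\lambda\ge2$ with $\lambda\equiv-1\pmod{\ell-1}$. We define $\mathcal S_\ell$
and $K_\ell$ using this weight. Then \eqref{eq:Trec} and \eqref{eq:split} hold,
and \eqref{eq:W} holds with $j=0$. So Lemma \ref{lem:sigma} holds for $h$ prime
to $6\ell$.

Let $R$ be the product of the primes $\ge13$ dividing $m$. The proof of Theorem
\ref{thm:unit} applies with $h_5=h_7=h_{11}=1$, because $P(1)=1$. By Lemma
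\ref{lem:poles} we can now repeat Section \ref{subsec:proof}, using the sets
$\mathcal E_\ell$ above for these three primes.
\end{proof}

\subsection{Concluding remarks}
Theorem \ref{thm:main} also holds when $S(n)$ is an integer linear combination of
rank and crank counts modulo $t$ whose coefficients have sum $c$ prime to $m$. We
put $D=tS-cp$, and the only change is that $x$ becomes $cx$ in
\eqref{eq:second}.

For $S(n)=N(0,2,n)$, the function $D(n)$ is the rank parity function $a_f(n)$
of \cite{CCG}. In this case \eqref{eq:f3} gives two-term congruences
$a_f(n')\equiv\pm a_f(n)$ modulo every power of every prime $\ell\ge7$. The same
is true for the crank parity function.

Our results fall short of the full analogue of Newman's conjecture in two ways.
For large $t$ we do not treat moduli divisible by $5$, $7$ or $11$, because poles
can then appear in further square classes and the proof of Lemma \ref{lem:poles}
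fails. We also do not treat moduli divisible by $2$ or $3$. The case $m=3$ is
open even for $p(n)$.

\end{document}
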